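\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}

\title[Full realization of IRS entropy: a short proof]{Full realization of ergodic IRS entropy in virtually free groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ron-George and Yadin showed that ergodic IRSs realize every possible entropy value in free groups and in $\SL_2(\Z)$, for symmetric random walks with finite second moment. We give a short, self-contained proof, based on one entropy inequality for cancellation in a free group. The walk only needs finite entropy and finite logarithmic moment.
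\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal subgroups and IRSs}

Lattices of higher rank have few normal subgroups. For instance, when $n\ge3$, a normal subgroup of $\SL_n(\Z)$ is either finite or of finite index \cite{Margulis}. This rigidity survives randomization. An \define{invariant random subgroup}, or \define{IRS} \cite{AGV14}, is a conjugation-invariant probability measure on the space of subgroups of a group. By the work of Stuck and Zimmer \cite{SZ94}, the same dichotomy holds almost surely for IRSs of these groups.

The group $\SL_2(\Z)$ has a free subgroup of finite index, and lies at the opposite extreme. Random walk entropy gives a way to quantify this.

\subsection{Random walk entropy}

Let $(X_t)_t$ be the random walk on a group $G$ whose steps have law $\mu$, and assume that the Shannon entropy $H(\mu)$ is finite. The entropy of the walk, and its entropy on the coset spaces of an IRS $\lambda$, are
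$$ h(G,\mu)=\lim_{t\to\infty}\frac{H(X_t)}{t},\qquad
h(G,\mu,\lambda)=\lim_{t\to\infty}\frac1t\int H(KX_t)\,d\lambda(K). $$
The second quantity was introduced by Bowen \cite{Bowen}. It always lies in $[0,h(G,\mu)]$.

\begin{definition}
The \define{IRS spectrum} $\Ii(G,\mu)$ is the set of values taken by $h(G,\mu,\lambda)$ on ergodic IRSs $\lambda$. It is \define{full} if it equals $[0,h(G,\mu)]$.
\end{definition}

Bowen \cite{Bowen} proved that the spectrum is full for the simple random walk on a free group. Hartman and Yadin \cite{HY18} extended this to finitely supported walks. Ron-George and Yadin \cite[Theorems 1.4 and 1.5]{RY21} treated symmetric walks with finite second moment, on free and on virtually free groups. For free groups, Brieussel and Zheng \cite[Theorem 1.10]{BZ23} later required only a non-degenerate walk with finite entropy and finite logarithmic moment.

The main obstacle is that $h(G,\mu,\lambda)$ is only upper semi-continuous in $\lambda$. All of these papers obtain the missing lower bound from the behavior of the walk at infinity. In \cite{Bowen,BZ23} this is done through the ends of tree-like Schreier graphs. In \cite{HY18,RY21} the Poisson boundary is approximated along a sequence of glued transient Schreier graphs. The proof in \cite{RY21} also needs Green function estimates to control long jumps, and hitting measures and Abramov's formula to pass between a group and a subgroup of finite index.

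We replace all of this by an estimate at finite times, and prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be a group with a finite index subgroup isomorphic to the free group $\F_d$, $2\le d<\infty$; for example, $G=\F_d$ or $G=\SL_2(\Z)$. Let $\mu$ be a probability measure on $G$ with finite entropy and finite logarithmic moment. Then the IRS spectrum of $(G,\mu)$ is full.
\end{theorem}

A finite second moment implies both hypotheses on $\mu$, so this contains the two main theorems of \cite{RY21}. We do not assume that $\mu$ is symmetric, or that its support generates $G$.

The idea is as follows. The kernel of a map $\F_d\to\Z$ is free on infinitely many letters. Keep each letter with probability $p$, and erase the others. This defines a path of ergodic IRSs, going from entropy $0$ to entropy $h(G,\mu)$. A coset is essentially a reduced word in the letters that were kept. When two independent words are multiplied, the part that cancels is visible in both, so it carries very little entropy. Consequently, entropy is almost additive in time, with an error that does not depend on $p$. Continuity in $p$ follows.

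\begin{remark}
The strategy of moving along a path of IRSs is Bowen's. For $G=\F_d$ our IRSs are essentially a special case of his covering space construction \cite[Section 4.2]{Bowen}, which is also the one used in \cite{BZ23}. What is different here is the proof of continuity. Its key step, Lemma \ref{lem:cancel}, is an entropy analogue of Haagerup's inequality \cite{Haagerup}, whose proof also sorts products by the number of cancelled letters. (See \cite{ALSW} for other uses of such inequalities in the study of random walk entropy.) Locating a point on a geodesic by its distance from the origin is an idea familiar from Kaimanovich's criteria \cite{Kaimanovich}.

Continuity of IRS entropy is also studied in the recent preprint \cite{BO26}. We have seen only excerpts of it, and claim no priority for the weaker hypotheses in Theorem \ref{thm:main}.
\end{remark}

\section{Notation and precise statement of results}

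\subsection{Random walks}

From now on $G$ and $\mu$ are as in Theorem \ref{thm:main}. Fix a finite symmetric generating set $\Sigma$ of $G$, and write $|x|$ for the word length of $x\in G$. The walk is $X_t=U_1\cdots U_t$, with $X_0=1$, where the steps $U_t$ are independent and have law $\mu$. The law of $X_t$ is denoted $\mu^t$. \define{Finite logarithmic moment} means that $\E\log(1+|U_1|)<\infty$.

\subsection{IRS}

The set $\Sub(G)$ of subgroups of $G$ carries the topology inherited from $\{0,1\}^G$. We write $K^g=g^{-1}Kg$. An IRS is \define{ergodic} if it gives measure $0$ or $1$ to every conjugation-invariant Borel set; equivalently, if it is extreme among IRSs.

Left multiplication by $g$ identifies the right cosets of $K^g$ with those of $K$:
\begin{equation}\label{eq:conj}
K^g x\ \longleftrightarrow\ Kgx .
\end{equation}

\subsection{Entropy}

We use only the basic properties of Shannon entropy \cite{CT}: the chain rule, the facts that conditioning and applying a function do not increase entropy, and Gibbs' inequality. The latter says that $H(Y)\le-\E\log q(Y)$ whenever $q\geq 0$ and $\sum_y q(y)\le1$. Taking $q(x)=\frac12(2|\Sigma|)^{-|x|}$ on $G$ shows that a finite first moment implies finite entropy. Taking $q(y)=\frac13(1+|y|)^{-2}$ on $\Z$ gives
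\begin{equation}\label{eq:integer}
H(Y)\le\log3+2\,\E\log(1+|Y|)\qquad\text{for integer-valued } Y .
\end{equation}

Inside $H(\cdot)$, subgroups are always fixed and only the walk is random. For an IRS $\lambda$, set
$$ H_t(\lambda)=\int H(KX_t)\,d\lambda(K). $$
The next lemma is standard (compare \cite[Section 3]{Bowen}).

\begin{lemma}\label{lem:basic}
For each $t$, the function $K\mapsto H(KX_t)$ is bounded and continuous on $\Sub(G)$. For every IRS $\lambda$ and all $m,n\ge0$,
\begin{equation}\label{eq:defect}
H_m(\lambda)+H_n(\lambda)-H_{m+n}(\lambda)=\int H(KX_m\mid KX_{m+n})\,d\lambda(K).
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\mu^t(Kx)=\sum_g\mathbf{1}_{\{g\in K\}}\,\mu^t(gx)$ is continuous in $K$, and lies in $[\mu^t(x),1]$. So
$$ H(KX_t)=-\sum_{x:\ \mu^t(x)>0}\mu^t(x)\log\mu^t(Kx) $$
is a series of non-negative continuous functions, dominated term by term by the series for $H(X_t)\le tH(\mu)$. This proves the first claim.

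By the chain rule,
$$ H(KX_m)+H(KX_{m+n}\mid KX_m)=H(KX_{m+n})+H(KX_m\mid KX_{m+n}). $$
By the Markov property and \eqref{eq:conj}, the second term on the left equals $\sum_x\mu^m(x)H(K^xX_n)$. Since $\lambda$ is invariant, this term integrates to $H_n(\lambda)$.
\end{proof}

In particular $H_t(\lambda)$ is subadditive in $t$, so the limit defining $h(G,\mu,\lambda)$ exists and equals $\inf_{t\geq1} H_t(\lambda)/t$.

\subsection{A path of IRSs}

Our precise result is the following. It is proved in Section \ref{scn:erasing}.

\begin{theorem}\label{thm:path}
There are ergodic IRSs $(\lambda_p)_{p\in[0,1]}$ of $G$, and a sequence $\eps_m=o(m)$, with these properties.
\begin{itemize}
\item The map $p\mapsto\lambda_p$ is weak$^*$ continuous.
\item $h(G,\mu,\lambda_0)=0$ and $h(G,\mu,\lambda_1)=h(G,\mu)$.
\item For all $p\in[0,1]$ and $m\ge1$,
$$ 0\le\frac{H_m(\lambda_p)}{m}-h(G,\mu,\lambda_p)\le\frac{\eps_m}{m}. $$
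\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each function $p\mapsto H_m(\lambda_p)/m$ is continuous, by Lemma \ref{lem:basic}. Hence so is their uniform limit $p\mapsto h(G,\mu,\lambda_p)$. By the intermediate value theorem, it takes every value in $[0,h(G,\mu)]$.
\end{proof}

\section{IRSs obtained by erasing letters}\label{scn:erasing}

\subsection{Coordinates on the group}

Let $F\le G$ be a subgroup of finite index, free with basis $S$, where $|S|=d$. Fix $a\in S$. Let $N$ be the kernel of the homomorphism $F\to\Z$ sending $a$ to $1$ and the rest of $S$ to $0$. Then $N$ is free, with Schreier basis
$$ B=\{a^iba^{-i}\ :\ i\in\Z,\ b\in S\setminus\{a\}\}. $$
We call the elements of $B$ \define{letters}. Word lengths in $F$ and $N$ are written $|\cdot|_S$ and $|\cdot|_B$.

Choose a finite set $R$ with $G=\biguplus_{r\in R}Fr$. Every $g\in G$ has a unique \define{normal form}
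$$ g=w\tau,\qquad w\in N,\qquad \tau=a^ir'\ \text{ with } i\in\Z,\ r'\in R. $$
There is a constant $C$ such that, for all $r\in R$ and $x\in G$,
\begin{equation}\label{eq:length}
\text{the normal form } rx=wa^ir' \text{ satisfies }\ |w|_B+|i|\le C|x| .
\end{equation}
To see this, write each of the finitely many elements of $R\Sigma$ as $fr'$, with $f\in F$ and $r'\in R$, and let $C$ be the largest $|f|_S$ that occurs. By induction on $|x|$, we get $rx=fr'$ with $|f|_S\le C|x|$. Now move all powers of $a$ in $f$ to the right, using $a^ib^{\pm1}=(a^iba^{-i})^{\pm1}a^i$. This gives $f=wa^i$ with $|w|_B+|i|\le|f|_S$.

\subsection{The random subgroups}

For $A\subset B$, let $\pi_A:N\to N$ be the homomorphism that fixes the letters in $A$ and sends all other letters to $1$. It does not increase $|\cdot|_B$. Define
$$ K_A=\ker\pi_A . $$
Thus $K_\emptyset=N$ and $K_B=\{1\}$. Two elements with normal forms $w\tau$ and $w'\tau'$ lie in the same right coset of $K_A$ exactly when $\tau=\tau'$ and $\pi_A(w)=\pi_A(w')$. So we may identify
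\begin{equation}\label{eq:coset}
K_A\,w\tau\ \longleftrightarrow\ (\pi_A(w),\tau).
\end{equation}

\begin{definition}
Let $A\subset B$ contain each letter independently with probability $p$, and let $r\in R$ be uniform and independent of $A$. Define $\lambda_p$ to be the law of $(K_A)^r$.
\end{definition}

\begin{example}
Take $G=F=\langle a,b\rangle$ and $R=\{1\}$. The Schreier graph of $N$ is a line of $a$-edges, with a $b$-loop at each vertex. The Schreier graph of $K_A$ is the covering that unwinds the loop at $i$ whenever $a^iba^{-i}\in A$, and keeps the other loops. It is a tree with loops attached.
\end{example}

\begin{proposition}\label{prop:irs}
Each $\lambda_p$ is an ergodic IRS of $G$, and $p\mapsto\lambda_p$ is weak$^*$ continuous.
\end{proposition}

\begin{proof}
Whether a given element belongs to $K_A$ depends on finitely many letters, so $A\mapsto(K_A)^r$ is continuous. The law of $A$ is weak$^*$ continuous in $p$, and therefore so is $\lambda_p$.

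The subgroup $K_A$ is normal in $N$, and $(K_A)^a=K_{a^{-1}Aa}$. The map $A\mapsto a^{-1}Aa$ shifts the index $i$ of the letters. It is thus a Bernoulli shift, which is measure preserving and ergodic. Since $N$ and $a$ generate $F$, the law of $K_A$ is $F$-invariant. Given $g\in G$, write $rg=f_r\,r'$ with $f_r\in F$ and $r'\in R$. For each $r$, the subgroup $(K_A)^{rg}$ has the same law as $(K_A)^{r'}$, and $r\mapsto r'$ is a permutation of $R$. So $\lambda_p$ is $G$-invariant.

Finally, if $E\subset\Sub(G)$ is an invariant Borel set, then $\lambda_p(E)$ is the probability that $K_A\in E$. This event is shift-invariant, so its probability is $0$ or $1$.
\end{proof}

\subsection{Uniform entropy approximation}

By \eqref{eq:defect}, it remains to show that the position of the walk at a later time almost determines its position at time $m$. We prove this in Section \ref{scn:proof}.

\begin{lemma}\label{lem:main}
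There is a sequence $\eps_m=o(m)$ such that for all $A\subset B$, $r\in R$ and $m,n\ge0$,
$$ H(NrX_m)\le\eps_m\qquad\text{and}\qquad H(K_A\,rX_m\mid K_A\,rX_{m+n})\le\eps_m . $$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Ergodicity and continuity are Proposition \ref{prop:irs}. Since $\lambda_1$ is the point mass at the trivial subgroup, $h(G,\mu,\lambda_1)=h(G,\mu)$. By \eqref{eq:conj} and the first bound of Lemma \ref{lem:main}, $H_m(\lambda_0)\le\eps_m$, so $h(G,\mu,\lambda_0)=0$.

By \eqref{eq:conj} and the second bound, the right-hand side of \eqref{eq:defect} lies in $[0,\eps_m]$ when $\lambda=\lambda_p$. Taking $n=0,m,2m,\dots,(\ell-1)m$ and summing, we obtain
$$ 0\le\ell\,H_m(\lambda_p)-H_{\ell m}(\lambda_p)\le\ell\,\eps_m . $$
Divide by $\ell m$ and let $\ell\to\infty$.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{scn:proof}

We start with the cancellation inequality. Note that it does not involve the rank of the free group.

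\begin{lemma}\label{lem:cancel}
Let $u,v$ be independent random reduced words in a free group of countable rank, with $H(u)<\infty$. When the product $uv$ is reduced, let $j$ be the number of letters of $u$ that survive, and $k$ the number of letters of $u$ that cancel. Then
$$ H(u\mid uv)\le H(j)+2H(k). $$
\end{lemma}

\begin{proof}
Write $u=u's$, where $u'$ is the surviving part and $s$ is the cancelled part. Since $u'$ consists of the first $j$ letters of $uv$,
$$ H(u\mid uv)\le H(u'\mid uv)+H(s)\le H(j)+H(s). $$
The word $s$ consists of the last $k$ letters of $u$, so $H(u,s)\le H(u)+H(k)$. Its inverse consists of the first $k$ letters of $v$, so $H(s\mid v)\le H(k)$. By independence,
$$ H(u)=H(u\mid v)\le H(s\mid v)+H(u\mid s)\le H(k)+H(u\mid s). $$
Adding $H(s)$ to both sides gives
$$ H(u)+H(s)\le H(k)+H(u,s)\le H(u)+2H(k). $$
Hence $H(s)\le2H(k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
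Consider the normal forms
$$ rX_m=w\tau\qquad\text{and}\qquad \tau\,U_{m+1}\cdots U_{m+n}=w'\tau', $$
so that $rX_{m+n}=ww'\tau'$. Put $u=\pi_A(w)$ and $v=\pi_A(w')$. Under \eqref{eq:coset}, the cosets $K_A\,rX_m$ and $K_A\,rX_{m+n}$ are the pairs $(u,\tau)$ and $(uv,\tau')$.

Both $u$ and $\tau$ are functions of $X_m$, while $v$ is a function of $\tau$ and the later steps. So, conditioned on any value of $\tau$, the words $u$ and $v$ are independent, and $u$ has finite entropy. Apply Lemma \ref{lem:cancel} in the free group $N$ under this conditioning, and average over $\tau$. With $j,k$ as in that lemma,
\begin{align*}
H(u,\tau\mid uv,\tau')&\le H(\tau)+H(u\mid uv,\tau)\\
&\le H(\tau)+H(j)+2H(k).
\end{align*}
Writing $\tau=a^ir'$, we also have $H(NrX_m)=H(\tau)\le\log|R|+H(i)$.

Since $j+k=|u|_B\le|w|_B$, the bound \eqref{eq:length} shows that $|i|$, $j$ and $k$ are all at most $C|X_m|$. By \eqref{eq:integer}, both inequalities of the lemma therefore hold with
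$$ \eps_m=\log|R|+4\log3+8\,\E\log(1+C|X_m|). $$

It remains to check that $\eps_m=o(m)$. If $\mu$ has a finite first moment, then $\eps_m=O(\log m)$ by Jensen's inequality. In general, for any $L>0$,
$$ 1+C|X_m|\le(1+CLm)\prod_{t\le m:\ |U_t|>L}(1+C|U_t|), $$
and so
$$ \limsup_{m\to\infty}\frac{\eps_m}{m}\le8\,\E\big[\log(1+C|U_1|)\,\mathbf{1}_{\{|U_1|>L\}}\big]. $$
The right-hand side tends to $0$ as $L\to\infty$, because $\mu$ has finite logarithmic moment.
\end{proof}

\end{document}
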